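\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.15in]{geometry}

\title{\textbf{A Short Proof of the Streaming Hardness of Unique Games}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\KL}[2]{D\big(#1 \,\big\|\, #2\big)}

\begin{document}

\maketitle
\thispagestyle{empty}

\begin{abstract}
Guruswami and Tao proved that a single-pass streaming algorithm needs $\Omega_{p,\epsilon}(\sqrt n)$ space to $(p-\epsilon)$-approximate the value of a Unique Game with $n$ vertices and alphabet size $p$. We give a short, self-contained proof of their theorem that uses no Fourier analysis, no communication problem and no counting of matchings. We compare the memory of a $c$-bit algorithm on a planted instance with its memory on a random instance. One moment estimate shows that each constraint adds only $O(pc^2/n^2)$ to the expected relative entropy between the two, and the theorem follows by summing over the stream. The argument also covers simple graphs and random arrival order, and gives an explicit constant.
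\end{abstract}

\section{Introduction}

An instance of Unique Games (UG) consists of a graph on $n$ vertices, an alphabet of size $p$, and a permutation $\pi_{uv}$ of the alphabet for each edge $(u,v)$. Its value is the largest number of constraints $\pi_{uv}(x_u)=x_v$ that one labeling $x$ of the vertices can satisfy. The problem has been central to hardness of approximation since the work of Khot~\cite{Khot}. In its streaming version, an algorithm with a small memory reads each constraint once. To achieve an $f$-approximation, it must output a number between $\mathrm{OPT}/f$ and $\mathrm{OPT}$, where $\mathrm{OPT}$ is the value. An instance with $m$ constraints has value between $m/p$ and $m$, so a counter already achieves $f=p$.

Kapralov, Khanna and Sudan~\cite{KKS} showed that beating the trivial factor for Max-CUT takes $\tilde\Omega(\sqrt n)$ space. Guruswami and Tao~\cite{GT} proved an $\Omega(\sqrt n)$ bound for Unique Games over every alphabet, and Saxena, Singer, Sudan and Velusamy~\cite{SSSV} extended it to randomly ordered streams. For worst-case order the bound has been raised to $\Omega(n)$, by Kapralov and Krachun~\cite{KK} for Max-CUT and by Chou, Golovnev, Sudan, Velingker and Velusamy~\cite{CGSVV} for a class of problems that includes Unique Games. Recent work~\cite{STV,FMW} streamlines and generalizes these linear bounds.

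All of these proofs cut the stream into large blocks, give each block to a player in a communication game, and estimate the Fourier spectrum of the players' messages at every level. We show that the $\sqrt n$ bound can be obtained much more directly.

\subsection{Our Result}

We prove the main theorem of~\cite{GT} in the following form. The alphabet size need not be prime.

\begin{theorem}\label{main}
Fix an integer $p\ge 2$ and $\epsilon\in(0,1/2)$, and let $n$ be sufficiently large. Consider Unique Games on $n$ vertices whose constraints have the form $x_u+x_v=w_{uv} \pmod p$. Suppose that a single-pass streaming algorithm with $c$ bits of memory distinguishes, with success probability at least $9/10$, satisfiable instances from instances in which no assignment satisfies more than a $(1/p+\epsilon)$ fraction of the constraints. Then
\[
c\ \ge\ \frac{\epsilon}{7}\sqrt{\frac{n}{p\ln p}}\ .
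\]
For a $(p-\epsilon)$-approximation algorithm with success probability at least $9/10$, the same bound holds with $\epsilon/p^2$ in place of $\epsilon$. Both bounds remain true if the graph is simple and the constraints arrive in uniformly random order.
\end{theorem}

\subsection{Proof Structure}

The hard instance is a random graph with $m=O_{p,\epsilon}(n)$ edges. Its right-hand sides are either the sums $z_u+z_v$ of a hidden random vector $z\in\Z_p^n$, or independent and uniform. The proof has two steps.

In Section~\ref{sec:sums} we show that any $c$ bits computed from $z$ carry only $O(pc^2)$ information about the sums $z_u+z_v$, in total over all $\binom n2$ pairs. In Section~\ref{sec:stream} we follow the relative entropy between the memory states in the two cases. By the chain rule, a new constraint increases it by at most the information that the memory already has about that constraint's right-hand side. The new edge is random, so this is $O(pc^2/n^2)$ on average. An algorithm that tells the two cases apart must therefore have $m\cdot pc^2/n^2=\Omega(1)$, which is the theorem.

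\subsection{Differences from \cite{GT} and Other Earlier Work}

Following~\cite{KKS}, the proof in~\cite{GT} runs a hybrid argument in total variation distance. Such an argument can afford only a constant number of steps here, so each step must handle a linear number of edges at once. This leads to a $p$-ary version of the Hidden Matching problem of Gavinsky et al.~\cite{GKKRW}. Its analysis needs hypercontractivity over $\Z_p^n$, a count of matchings at each Fourier level, and separate estimates for low and high levels. The soundness proof then needs a concentration bound for negatively correlated variables. For random order, \cite{KKS,SSSV} must also analyze the components of sparse random graphs.

Relative entropy is quadratic in small biases, where total variation distance is linear. This lets us take one step per edge. A single edge involves two variables, so only a quadratic statistic of $z$ has to be controlled, and none of the machinery above is needed.

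The tools we use are known. The chain-rule step (Lemma~\ref{chain}) is the streaming lemma of Jaeger and Tessaro~\cite{JT} from cryptography, in the form given by Shahaf, Ordentlich and Segev~\cite{SOS}. Theorem~\ref{sums} is a version of the level-$2$ inequality (see~\cite{OD}), which is usually derived from hypercontractivity. We derive it by the standard high-moment method from a martingale inequality of Rio~\cite{Rio}; see also Pinelis~\cite{Pin}. We include proofs of all three statements.

The closest analyses we know of are those of Dai, Tessaro and Zhang~\cite{DTZ} and of Garg, Kothari and Raz~\cite{GKR}. Both bound the ability of a small memory to detect planted $k$-XOR samples, treating one sample at a time. Their tradeoffs are aimed at larger $k$, and for $k=2$ they do not reach the linear number of samples needed here. Our contribution is the observation that the chain rule and the level-$2$ bound together give the whole of Theorem~\ref{main}.

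\section{Preliminaries}

A streaming algorithm with $c$ bits of memory has a state in $\{0,1\}^c$. The state is updated after each constraint, and the final state determines the output. The update and output rules may depend on $n$, on the length of the stream, on the position in the stream, and on a random string that is not charged to the memory.

Logarithms are natural, and $U$ denotes the uniform distribution on $\Z_p$. For random variables $A,B$ on a finite set, $\KL{A}{B}$ is the relative entropy of their distributions and $\norm{A-B}_{tvd}$ is their total variation distance. We use three textbook facts~\cite{CT}.
\begin{itemize}
\item \emph{Data processing:} $\KL{f(A)}{f(B)}\le\KL{A}{B}$ for every function $f$.
\item \emph{Chain rule:} $\KL{(A,A')}{(B,B')}=\KL{A}{B}+\E_{a\sim A}\,\KL{(A'\mid A=a)}{(B'\mid B=a)}$.
\item \emph{Pinsker's inequality:} $2\norm{A-B}_{tvd}^2\le\KL{A}{B}$.
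\end{itemize}
If $W$ is uniform on $\Z_p$, its mutual information with a random variable $S$ is
\[
I(W;S)=\E_{s\sim S}\,\KL{(W\mid S=s)}{U}.
\]
Since $\ln y\le y-1$, every distribution $P$ on $\Z_p$ satisfies
\begin{equation}\label{chi}
\KL{P}{U}\le\sum_{a}P(a)\big(pP(a)-1\big)=p\sum_a\big(P(a)-1/p\big)^2 .
\end{equation}

Our one analytic tool is the following inequality, in which $\norm{X}_q=(\E|X|^q)^{1/q}$.

\begin{lemma}[\cite{Rio}]\label{mart}
Let $q\ge2$ be an even integer. Let $Y_1,\dots,Y_k$ be real random variables on a finite probability space, with $\E[Y_j\mid Y_1,\dots,Y_{j-1}]=0$ for every $j$. Then
\[
\norm{Y_1+\dots+Y_k}_q^2\le(q-1)\sum_j\norm{Y_j}_q^2 .
\]
\end{lemma}

\begin{proof}
By induction it suffices to show that $\norm{X+Y}_q^2\le\norm{X}_q^2+(q-1)\norm{Y}_q^2$ whenever $\E[Y\mid X]=0$. This is clear if $X=0$. Otherwise put $g(t)=\E(X+tY)^q$, which is at least $\E X^q>0$ by Jensen's inequality, and put $h=g^{2/q}$. We have $g'(0)=q\,\E[X^{q-1}Y]=0$, so $h'(0)=0$. Concavity of $y\mapsto y^{2/q}$ and then H\"older's inequality give
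\[
h''\le\tfrac2q\,g^{2/q-1}g''=2(q-1)\,g^{2/q-1}\,\E\big[(X+tY)^{q-2}Y^2\big]\le2(q-1)\norm{Y}_q^2 .
\]
Hence $h(1)\le h(0)+(q-1)\norm{Y}_q^2$.
\end{proof}

\section{Hidden Pair Sums}\label{sec:sums}

Let $z$ be uniform in $\Z_p^n$. For a pair $e=\{u,v\}$ of distinct vertices, write $z(e)=z_u+z_v$; this is uniform in $\Z_p$. Sums over $e$ range over all $\binom n2$ pairs. The goal of this section is the following bound.

\begin{theorem}\label{sums}
Let $S$ be a function of $z$ with values in $\{0,1\}^c$. Then $\sum_e I\big(z(e);S\big)\le 8pc^2$.
\end{theorem}

We first apply Lemma~\ref{mart} twice to bound the moments of a quadratic statistic.

\begin{lemma}\label{quad}
For each pair $e$, let $\phi_e:\Z_p\to\mathbb R$ satisfy $\sum_a\phi_e(a)=0$. Then for every even $q\ge2$,
\[
\Big\lVert\sum_e\phi_e(z(e))\Big\rVert_q^2\le q^2\sum_{e}\sum_a\phi_e(a)^2 .
\]
\end{lemma}

\begin{proof}
Let $R_v=\sum_{u<v}\phi_{\{u,v\}}(z_u+z_v)$. The variables $z_1,\dots,z_{v-1}$ determine $R_1,\dots,R_{v-1}$, and $R_v$ has mean zero given them, because $z_v$ is still uniform. For fixed $v$, the sums $z_u+z_v$ with $u<v$ are independent and uniform, so the terms of $R_v$ are independent with mean zero. Thus Lemma~\ref{mart} applies both to $\sum_vR_v$ and to each $R_v$:
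\[
\Big\lVert\sum_vR_v\Big\rVert_q^2\le q\sum_v\norm{R_v}_q^2\le q^2\sum_e\norm{\phi_e(z(e))}_q^2 .
\]
Finally, $\norm{\phi_e(z(e))}_q^2\le\max_a\phi_e(a)^2\le\sum_a\phi_e(a)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sums}]
If $c=0$ then $S$ is constant, so assume $c\ge1$ and set $q=2c$. For each value $s$ taken by $S$, define
\[
\phi_{s,e}(a)=\Pr[z(e)=a\mid S=s]-\frac1p,\qquad \sigma_s=\Big(\sum_e\sum_a\phi_{s,e}(a)^2\Big)^{1/2}.
\]
By~\eqref{chi}, $\sum_eI(z(e);S)\le p\,\E\sigma_S^2$. To bound $\sigma_s$, consider the random variable
\[
Q_s=\frac1{\sigma_s}\sum_e\phi_{s,e}(z(e)),
\]
with $Q_s=0$ if $\sigma_s=0$. Since $\sum_a\phi_{s,e}(a)=0$, Lemma~\ref{quad} gives $\E Q_s^q\le q^q$. For the same reason,
\[
\E\big[\phi_{s,e}(z(e))\mid S=s\big]=\sum_a\big(\phi_{s,e}(a)+1/p\big)\phi_{s,e}(a)=\sum_a\phi_{s,e}(a)^2 ,
\]
so $\E[Q_s\mid S=s]=\sigma_s$. By Jensen's inequality, and because $Q_s^q\ge0$,
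\[
\E\sigma_S^q\le\sum_s\Pr[S=s]\;\E[Q_s^q\mid S=s]\le\sum_s\E Q_s^q\le2^cq^q .
\]
Therefore $\E\sigma_S^2\le(\E\sigma_S^q)^{2/q}\le2q^2=8c^2$.
\end{proof}

\section{Application to Streaming Algorithms for Unique Games}\label{sec:stream}

We now define a planted distribution \textbf{Y} and a random distribution \textbf{N} on streams, and use Theorem~\ref{sums} to show that a small memory cannot tell them apart.

\subsection{Input distributions}

Let $m=\lceil n\ln p/\epsilon^2\rceil$, so that $m\le2n\ln p/\epsilon^2$. Take $n$ large enough that $\binom n2-m\ge n^2/3$ and $p^{-n}\le1/20$. Choose a uniformly random sequence $G=(e_1,\dots,e_m)$ of distinct pairs of vertices. The $t$-th constraint is $x_u+x_v=w_t$, where $e_t=\{u,v\}$ and the right-hand sides are chosen as follows.
\begin{itemize}
\item In \textbf{Y}, draw $z\in\Z_p^n$ uniformly and independently of $G$, and set $w_t=z(e_t)$.
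\item In \textbf{N}, draw $w_1,\dots,w_m\in\Z_p$ uniformly, independently of each other and of $G$.
\end{itemize}
Every instance from \textbf{Y} is satisfied by $x=z$.

\begin{lemma}\label{sound}
With probability at least $19/20$, an instance from \textbf{N} has value at most $(1/p+\epsilon)m$.
\end{lemma}

\begin{proof}
A fixed assignment satisfies each constraint independently with probability $1/p$. By Hoeffding's inequality, it satisfies more than $(1/p+\epsilon)m$ constraints with probability at most $\exp(-2\epsilon^2m)\le p^{-2n}$. A union bound over the $p^n$ assignments finishes the proof.
\end{proof}

\subsection{One constraint at a time}

Fix a deterministic algorithm and a sequence $G$. Let $S_t^Y$ and $S_t^N$ be the memory states after $t$ constraints under \textbf{Y} and \textbf{N}. With $G$ fixed, the only randomness is in the right-hand sides.

\begin{lemma}[cf.\ \cite{JT,SOS}]\label{chain}
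For every fixed $G$, we have $\KL{S_m^Y}{S_m^N}\le\sum_{t=1}^mI\big(z(e_t);S_{t-1}^Y\big)$.
\end{lemma}

\begin{proof}
The new state is the same function of the old state and $w_t$ in both cases. Under \textbf{N}, $w_t$ is uniform and independent of the old state. Data processing and the chain rule therefore give
\begin{align*}
\KL{S_t^Y}{S_t^N}&\le\KL{(S_{t-1}^Y,z(e_t))}{(S_{t-1}^N,w_t)}\\
&=\KL{S_{t-1}^Y}{S_{t-1}^N}+I\big(z(e_t);S_{t-1}^Y\big).
\end{align*}
The initial states agree, so the lemma follows by summing over $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The distinguishing algorithm accepts with probability at least $9/10$ under \textbf{Y}. By Lemma~\ref{sound}, it accepts with probability at most $1/10+1/20$ under \textbf{N}. Fix its random string so that the difference is still at least $3/4$. Then $\E_G\norm{S_m^Y-S_m^N}_{tvd}\ge3/4$.

Once $e_1,\dots,e_{t-1}$ are fixed, $S_{t-1}^Y$ is a function of $z$ with values in $\{0,1\}^c$, and this function does not depend on the later edges. The edge $e_t$ is then uniform among at least $n^2/3$ unused pairs. Mutual information is nonnegative, so Theorem~\ref{sums} gives
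\[
\E_G\,I\big(z(e_t);S_{t-1}^Y\big)\le\frac{8pc^2}{n^2/3}\ .
\]
Combining this with Jensen's inequality, Pinsker's inequality and Lemma~\ref{chain},
\[
1<2\Big(\frac34\Big)^2\le\E_G\,\KL{S_m^Y}{S_m^N}\le m\cdot\frac{24pc^2}{n^2}\le\frac{48\,c^2\,p\ln p}{\epsilon^2n}\ .
\]
Hence $c\ge(\epsilon/7)\sqrt{n/(p\ln p)}$.

A $(p-\epsilon)$-approximation outputs at least $m/(p-\epsilon)>(1/p+\epsilon/p^2)m$ on a satisfiable instance with $m$ constraints, and it never outputs more than the value. It therefore solves the distinguishing problem with $\epsilon/p^2$ in place of $\epsilon$, which proves the second bound.

Finally, \textbf{Y} and \textbf{N} are supported on simple graphs and are invariant under permuting the constraints. So the proof applies unchanged to algorithms that are only required to succeed on simple graphs in random order.
\end{proof}

\section{Conclusion}

The $\sqrt n$ lower bound for Unique Games comes down to one comparison. A memory of $c$ bits knows about $O(pc^2)$ of the $\binom n2$ pair sums, and the stream tests it on only $O_{p,\epsilon}(n)$ of them. The proof is unchanged if the algorithm may remember all past edges for free and pays only for what it remembers about the right-hand sides.

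For fixed $p$, Theorem~\ref{sums} is tight up to a constant factor when $c$ is large and at most $n$: storing $k=\lfloor c/\log_2p\rfloor$ coordinates of $z$ reveals $\binom k2$ sums. This argument therefore does not give the linear bounds of~\cite{KK,CGSVV,STV,FMW}, which exploit the fact that the algorithm sees $z$ only through a sparse set of edges. Lemma~\ref{chain} does not depend on Theorem~\ref{sums}, however. It would be interesting to combine it with that extra structure to obtain a short proof of the linear bound as well.

\end{document}
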